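\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\step}[1]{\medskip\noindent{\em #1\/}}

\title{Simple random walks on the circle are Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\alpha$ be irrational, and let $p:\T\to(0,1)$ be a continuous function of bounded variation. Consider the Markov chain on the circle which jumps from $\theta$ to $\theta+\alpha$ with probability $p(\theta)$, and to $\theta-\alpha$ otherwise. We show that its stationary process is isomorphic to a Bernoulli scheme. No arithmetic condition on $\alpha$ is needed. The result is sharp in two ways: there are walks which are $K$ but not Bernoulli for every modulus of continuity weaker than Lipschitz, and there are such walks on the two-torus with $p$ of class $C^\infty$.
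\end{abstract}
\maketitle

\section{Statements}

Let $\alpha\in\T^d$ be a vector whose multiples are dense, and let $p:\T^d\to(0,1)$ be continuous. The {\em simple random walk} $(\alpha,p)$ is the Markov chain $(\theta_t)$ on $\T^d$ which moves from $\theta$ to $\theta+\alpha$ with probability $p(\theta)$, and to $\theta-\alpha$ with probability $1-p(\theta)$. This is the environment seen from a nearest neighbor walk on $\Z$ in the quasi-periodic environment $x\mapsto p(\theta+x\alpha)$. Every stationary probability measure $\nu$ determines a shift invariant measure on $(\T^d)^{\Z}$. We call the resulting measure preserving system the {\em stationary process}.

\begin{thm}\label{Main}
Suppose $d=1$ and $p$ has bounded variation. Then the stationary measure is unique, and the stationary process is isomorphic to a Bernoulli scheme.
\end{thm}

\noindent
The theorem covers every Lipschitz $p$ and every irrational $\alpha$, including the Liouville cases in which $\nu$ is singular. The regularity assumption cannot be replaced by any weaker modulus of continuity, and the dimension cannot be raised:

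\begin{thm}\label{Counter}
In each of the following classes there is a walk $(\alpha,p)$ with a stationary measure equivalent to Lebesgue measure, whose stationary process is a $K$-automorphism but is not Bernoulli.
\begin{enumerate}
\item $d=1$ and $|p(\theta)-p(\theta')|\le\omega(|\theta-\theta'|)$, where $\omega$ is any given positive non-decreasing function with $\omega(\delta)/\delta\to\infty$ as $\delta\to0$.
\item $d=2$ and $p\in C^\infty$.
\end{enumerate}
\end{thm}

For constant $p$ the process is a skew product of a Bernoulli shift with rotations. Its Bernoulli property goes back to Adler and Shields \cite{AS}, and Rudolph extended this to all weakly mixing isometric extensions \cite{R}. These results do not apply when $p$ varies, because then the position on the torus feeds back into the law of the steps.

Walks with variable $p$ were studied by Sinai, who proved uniqueness of the stationary measure and convergence to it for Diophantine $\alpha$ and smooth $p$ \cite{S}. Conze and Guivarc'h proved uniqueness on the circle for every irrational $\alpha$ when $p$ has bounded variation \cite{CG}, so that part of Theorem \ref{Main} is theirs. Dolgopyat, Fayad and Saprykina showed that for Liouville $\alpha$ the walk on $\Z$ can behave very erratically \cite{DFS}. Czudek and Dolgopyat obtained superpolynomial mixing and the central limit theorem in the Diophantine case \cite{CD}. Czudek proved mixing beyond the Diophantine case, and found analytic walks on higher dimensional tori with more than one stationary measure \cite{C1,C2}. These works leave the Bernoulli property open. As far as we know, it had not been established, or shown to fail, for any non-constant $p$.

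The difficulty is that walks started on different orbits of the rotation never meet. They can be brought close together, but the time this takes is comparable to the time for which they then stay close. Coupling therefore gives closeness only for a small positive fraction of the time, whereas the Bernoulli property asks for almost all of it.

The proof of Theorem \ref{Main} has three steps:
\begin{enumerate}
\item {\bf A zero-one law:} If two walks can be kept arbitrarily close for a fixed positive fraction of the time, then the process is Bernoulli.
\item {\bf Walks on an interval:} Changing the environment of a birth and death chain changes its paths by an amount proportional to the $\ell^1$ size of the change, however deep its traps are.
\item {\bf The rotation:} Bounded distortion and an exchange of paths give a positive fraction which does not depend on the scale.
\end{enumerate}
Theorem \ref{Counter} is proved in \S\ref{CounterSection}.

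\subsection*{Notation} $|\theta|$ is the distance from $\theta\in\T$ to zero. We put $\vf:=\log\frac{p}{1-p}$, and fix $\kappa>0$ with $\kappa\le p\le1-\kappa$. The transition operator of the chain is $P$. The letters $C,c$ denote positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Step One: A zero-one law}

In this section $d=1$. Let $\bP^n_\theta$ be the law of the path $(\theta_0,\dots,\theta_n)$ started at $\theta$. For two laws $\bQ,\bQ'$ of such paths, let
$$
W_n(\bQ,\bQ'):=\inf\ \E\,\frac1n\sum_{t<n}|\theta_t-\theta_t'|,
$$
where the infimum is over all couplings. $W_n$ is convex and satisfies the triangle inequality. Put $w_n:=\sup_{\theta,\theta'}W_n(\bP^n_\theta,\bP^n_{\theta'})$.

\subsection{Partial coupling}
Given $m\ge1$ and $\delta>0$, we call a time $t$ {\em close} for a pair of paths if $|\theta_t-\theta'_t|\le\delta$ and $|\theta_{t+m}-\theta'_{t+m}|\le\delta$.

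\begin{defi}
The walk has the {\em partial coupling property} if there is $\gamma>0$ for which the following holds. For every $m$ and $\delta$ there is $T$ such that any two laws $\bP^T_\theta,\bP^T_{\theta'}$ have a coupling in which the expected number of close times in $[0,T-m]$ is at least $\gamma T$.
\end{defi}

\begin{prop}\label{ZeroOne}
The partial coupling property implies $w_n\to0$.
\end{prop}

The idea is to use the partial coupling only at every $m$-th time, and to fill in the gaps optimally. The pieces which fill the gaps are conditioned walks, so we work with all laws of small relative entropy, in the spirit of Thouvenot's notion of extremality \cite{T}.

We use three facts about the relative entropy $H(\cdot|\cdot)$. The first is the chain rule. The second is Pinsker's inequality, which bounds the total variation distance by $\sqrt{H/2}$. The third is Marton's inequality \cite{M}: if $\pi$ is a product measure on $J$ coordinates, then any $\pi'$ can be coupled to $\pi$ so that the expected fraction of differing coordinates is at most $\sqrt{H(\pi'|\pi)/2J}$.

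\begin{proof}
Let $\mathcal M_n(\eta)$ be the set of laws $\bQ$ such that $H(\bQ|\bP_\theta^n)\le\eta n$ for some $\theta$. Define
$$
D(\eta):=\limsup_{n\to\infty}\ \sup_{\bQ,\bQ'\in\mathcal M_n(\eta)}W_n(\bQ,\bQ'),\qquad D:=\lim_{\eta\downarrow0}D(\eta).
$$
Since $\limsup w_n\le D$, it is enough to show that $D\le(1-\gamma)D$.

Fix $\e>0$. Choose $\eta_0>0$ with $D(\eta_0)<D+\e$. Then choose $m$ so large that $\mathcal M_m(\eta_0)$ has $W_m$-diameter at most $D+\e$, and $(m+1)e^{-\eta_0m}\le\e$.

A {\em bridge} is the law $\bP^m_\theta$ conditioned on an event $\{\theta_m=\theta+k\alpha\}$. We call the bridge {\em typical} if this event has probability at least $e^{-\eta_0m}$. Typical bridges belong to $\mathcal M_m(\eta_0)$. There are $m+1$ possible values of $k$, so under $\bP_\theta^m$ the end point gives a typical bridge with probability at least $1-\e$.

Choose $\delta<\e$ so that $2\delta<|j\alpha|$ for $1\le j\le2m$. Two bridges whose starting points and end points are $\delta$-close then have the same $k$. As $p$ is uniformly continuous, we can decrease $\delta$ so that the sequences of steps of two such bridges are $\e$-close in total variation. The $W_m$-distance between these bridges is then at most $2\e$. Let $T$ be given by the partial coupling property for $m$ and $\delta$.

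Now let $\bQ,\bQ'\in\mathcal M_n(\eta)$, where $2\sqrt{\eta T}<\e/2$ and $n$ is large.

\step{Step 1.} There is a coupling $\lambda$ of $\bQ,\bQ'$ in which the expected number of close times is at least $(\gamma-\e)n$.

\step{Proof.} Cut time into windows $[jT,(j+1)T]$. Compare the $\bQ$-law of a window, given the past, with $\bP^T_{\theta_{jT}}$. By the chain rule and Pinsker's inequality, their expected total variation distance, averaged over $j$, is at most $\sqrt{\eta T}$. The same holds for $\bQ'$. We build $\lambda$ one window at a time. Given both pasts, take the partial coupling of $\bP^T_{\theta_{jT}}$ and $\bP^T_{\theta'_{jT}}$, and glue it to maximal couplings of these two laws with the true conditional laws. The expected number of close times is at least $(\gamma-2\sqrt{\eta T})T\lfloor n/T\rfloor$.

\medskip
By averaging over residues mod $m$, we find $0\le a<m$ with the following property. Let $[a+jm,a+(j+1)m]$, $0\le j<J$, be the blocks contained in $[0,n]$. Then the expected fraction of blocks which begin at a close time is at least $\gamma-\e$. Call $s:=(\theta_{a+jm})_{0\le j\le J}$ the {\em skeleton} of the path, and let $\mathbf B_s$ be the product of the $J$ bridges it determines.

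\step{Step 2.} Given $s$, the $\bQ$-law of the blocks can be coupled to $\mathbf B_s$ so that, on average over $s$, a fraction at most $\sqrt{\eta m}$ of the blocks differ. The expected fraction of bridges in $\mathbf B_s$ which are not typical is at most $\e+\sqrt{\eta m}$.

\step{Proof.} Under $\bP_\theta^n$ the conditional law of the blocks is $\mathbf B_s$, by the Markov property. The chain rule gives $\E_{\bQ}H(\bQ(\cdot|s)\,|\,\mathbf B_s)\le\eta n\le2\eta mJ$. Marton's inequality and Jensen's inequality give the first claim. The second follows from Pinsker's inequality as in Step 1, with blocks in place of windows.

\step{Step 3.} Sample the two skeletons $(s,s')$ from $\lambda$. Couple $\mathbf B_s$ and $\mathbf B_{s'}$ optimally in each block, and glue on the couplings of Step 2. A block costs at most $2\e$ if it begins at a close time. It costs at most $D+\e$ if both bridges are typical, and at most $1$ in any case. Hence
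$$
W_n(\bQ,\bQ')\le(1-\gamma+\e)(D+\e)+2\e+2(\e+\sqrt{\eta m})+2\sqrt{\eta m}+\frac{2m}{n}.
$$
Letting $n\to\infty$, then $\eta\to0$, and then $\e\to0$, we get $D\le(1-\gamma)D$.
\end{proof}

\subsection{The Bernoulli property}
The $\bar d$-distance between two laws on words of length $n$ is the least expected fraction of differing letters over all couplings. A finite partition is {\em very weak Bernoulli} if for every $\e>0$ there is $n$ with the following property: given any finite stretch of the past, the law of the next $n$ symbols is within $\e$ of their unconditional law in $\bar d$, outside a set of pasts of measure less than $\e$. Ornstein proved that an automorphism with an increasing generating sequence of very weak Bernoulli partitions is Bernoulli \cite{O2}.

\begin{cor}\label{CorBern}
If the walk has the partial coupling property, then every stationary process of the walk is Bernoulli.
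\end{cor}

\begin{proof}
Let $\nu$ be stationary. Partition $\T$ into finitely many arcs whose end points are not atoms of $\nu$, and record the arc which contains $\theta_t$. The law of $(\theta_0,\dots,\theta_n)$, given any event in the past, is a mixture of the laws $\bP^n_\theta$. So is the unconditional law. By convexity their $W_n$-distance is at most $w_n$.

Two points lie in different arcs only if they are more than $\delta$ apart, or if the second is in the $\delta$-neighborhood $U_\delta$ of the end points. So the $\bar d$-distance is at most $w_n/\delta+\nu(U_\delta)$. This is small if we first take $\delta$ small and then $n$ large. Thus the partition is very weak Bernoulli. An increasing sequence of such partitions generates, and Ornstein's theorem applies.
\end{proof}

\section{Step Two: Walks on an interval}

In this section $p(x)\in[\kappa,1-\kappa]$ is an arbitrary environment on $\Z$, and constants depend only on $\kappa$. The {\em conductance} $c(x)$ of the edge $\{x,x+1\}$ is defined, up to a common factor, by $c(x)/c(x-1)=p(x)/(1-p(x))$. The walk is reversible with respect to $\mu(x):=c(x-1)+c(x)$.

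The {\em reflected walk} on $I=\{a,\dots,b\}$ is obtained by setting $p(a)=1$ and $p(b)=0$, that is, by deleting the edges outside $I$. For this walk put
$$
M:=\sum_{x\in I}\mu(x),\qquad R:=\sum_{a\le x<b}\frac1{c(x)},\qquad\pi:=\frac\mu M .
$$

\subsection{Hitting times}
The following facts are standard.

\begin{lem}\label{Hit}
\begin{enumerate}
\item For the reflected walk, all expected hitting times are at most $MR$. The expected number of visits to $x$ before time $T$ is at most $\pi(x)(T+MR)$.
\item The walk on $\Z$ started at $x_0$ reaches $x_1>x_0$ by time $t$ with probability at most $t\big/\sum_{x_0\le y<x_1}\mu([x_0,y])/c(y)$. The mirror image of this bound holds for $x_1<x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim follows from the commute time identity \cite[Chapter 10]{LP}. Let $u(y)$ be the expected hitting time of $x$ from $y$. Then $(P-I)u=-1+1_{\{x\}}/\pi(x)$, and summing along the walk gives the second claim.

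(2) Let $A(y)=0$ for $y\le x_0$, and $A(y+1)-A(y)=\mu([x_0,y])/c(y)$ for $y\ge x_0$. Then $A\ge0$ and $(P-I)A\le1$. Apply optional stopping at the minimum of $t$ and the hitting time of $x_1$.
\end{proof}

\subsection{Meeting times}
The next lemma is the main estimate of this section. Its constant does not depend on the length of $I$ or on the depth of the traps in $I$.

\begin{lem}\label{Meet}
Let $a<x<b$. The meeting time $\tau$ of two independent reflected walks started at $x-1$ and $x+1$ satisfies $\E\tau\le C/\pi(x)$.
\end{lem}

\begin{proof}
We use the duality for coalescing walks (see \cite{TW}), and the stopping argument behind Burkholder's weak type inequality \cite{B}.

Let $\xi(y,t)\in\{\pm1\}$ be independent arrows with $\Prob(\xi(y,t)=1)=p(y)$. Walks which follow the arrows are independent until they meet. Let $Z^\pm_t$ be the walks started at $x\pm1$.

A {\em dual walk} moves from $y\in(a,b)$ to $y-1$ with probability $p(y)$, and to $y+1$ otherwise. It is absorbed at $a$ and at $b$. Let $(Y^y_s)_{a<y\le b}$ be dual walks started at the sites $y$, independent until they meet and coalescing afterwards. Put $y^+:=\min\{y+2,b\}$. Let $N_y$ be the number of visits of $Y^y$ to $x$ before it meets $Y^{y^+}$.

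\step{Observation 1.} $\E\tau\le\sum_{a<y<b}\E N_y$.

\step{Proof.} Suppose $\tau>t$. Put $y_0:=Z_t^-+1$ and $y_{s+1}:=y_s-\xi(y_s,t-1-s)$. We claim that $Z^-_{t-s}<y_s<Z^+_{t-s}$ for all $s\le t$.

Assume this for some $s<t$. By parity, either $Z^-_{t-s-1}\le y_s-2$ or $Z^-_{t-s-1}=y_s$. In the second case the arrow at $(y_s,t-1-s)$ equals $-1$, so $y_{s+1}=y_s+1$. In both cases $y_{s+1}>Z^-_{t-s-1}$. The upper bound is symmetric, and the claim follows. In particular $y_t=x$.

The arrows read backwards in time define a system of dual walks. So $\Prob(\tau>t)$ is at most the probability that $Y^y_t=x$ for some $y$. For the largest such $y$, the walk $Y^y$ has not yet met $Y^{y^+}$. Now sum over $t$.

\medskip
Define $g$ on $I$ by $g(a)=0$ and $g(y+1)-g(y)=c(y)$. This function is harmonic for the dual walk, and $g(b)=M/2$. Fix $y$. Write $Y=Y^y$, let $\sigma\le\infty$ be the time at which $Y$ meets $Y^{y^+}$, and put $g_y:=g(y^+)-g(y)$.

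\step{Observation 2.} $\Prob\bigl(\sup_{s\le\sigma}|g(Y_s)-g(y)|\ge\lambda\bigr)\le4g_y/(\kappa\lambda)$ for every $\lambda>0$.

\step{Proof.} We may assume $\lambda>g_y$. The process $G_s:=g(Y^{y^+}_s)-g(Y_s)$ is a non-negative martingale with $G_0=g_y$. Before time $\sigma$, each of the two walks is adjacent to an edge which lies between them. Adjacent conductances differ by a factor of at most $1/\kappa$, so $G_{s+1}\le3G_s/\kappa$.

Let $\varsigma$ be the first time that $G_s\ge\lambda$. Then $\Prob(\varsigma<\infty)\le g_y/\lambda$ and $\E G^2_{s\wedge\varsigma}\le3\lambda g_y/\kappa$. Before time $\sigma$ the increments of the two walks are conditionally independent. Therefore
$$
\E\bigl(g(Y_{s\wedge\sigma\wedge\varsigma})-g(y)\bigr)^2\le\E G^2_{s\wedge\varsigma}\le3\lambda g_y/\kappa .
$$
Kolmogorov's maximal inequality completes the proof.

\medskip
Let $d_y:=|g(y)-g(x)|$. Put $f:=(g(x)-g)_+$ if $y\ge x$, and $f:=(g-g(x))_+$ if $y<x$. Then $f(y)=0$. Along the dual walk, $f$ has drift $p(x)(1-p(x))\mu(x)$ at $x$ and no drift elsewhere. By Observation 2,
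$$
\kappa^2\mu(x)\E N_y\le\E\sup_{s\le\sigma}f(Y_s)\le\int_{d_y}^M\min\Bigl\{1,\frac{4g_y}{\kappa\lambda}\Bigr\}d\lambda
\le Cg_y\Bigl(1+\log\frac{M}{\max\{d_y,g_y\}}\Bigr).
$$
Every $z\in[g(y),g(y^+)]$ satisfies $|z-g(x)|\le2\max\{d_y,g_y\}$. These intervals cover $[0,M/2]$ with multiplicity at most two. Hence
$$
\mu(x)\sum_y\E N_y\le C\int_0^{M/2}\Bigl(1+\log\frac{2M}{|z-g(x)|}\Bigr)dz\le CM.
$$
The lemma now follows from Observation 1.
\end{proof}

\subsection{Changing the environment}

\begin{lem}\label{Hybrid}
Let $X,X'$ be walks with the same starting point in environments $p,p'$, both on $\Z$ or both reflected on $I$. Let $m_T(x):=\E\min\{\tau,T\}$, where $\tau$ is the meeting time of two independent walks in the environment $p$ started at $x\pm1$. There is a coupling such that
$$
\E\,\#\{t\le T:X_t\ne X_t'\}\le\sum_{t<T}\E\bigl[\,|p(X_t')-p'(X_t')|\,m_T(X_t')\bigr].
$$
\end{lem}

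\begin{proof}
Let $X^{(t)}$ use $p'$ for its first $t$ steps and $p$ afterwards. Couple $X^{(t)}$ and $X^{(t+1)}$ as follows. They agree up to time $t$, and their next steps are maximally coupled. If these steps differ, the two walks run independently until they meet. Once together, they stay together. The expected number of disagreements is at most the $t$-th term of the sum. Gluing these $T$ couplings gives the result.
\end{proof}

\begin{cor}\label{Perturb}
Suppose $\Delta:=\sum_{a<x<b}\bigl|\log\frac{p(x)}{1-p(x)}-\log\frac{p'(x)}{1-p'(x)}\bigr|\le1$. Then the two reflected walks can be coupled so that $\E\,\#\{t\le T:X_t\ne X_t'\}\le C\Delta(T+MR)$.
\end{cor}

\begin{proof}
After normalization, the two sets of conductances agree up to a factor $e$. So $\pi'\asymp\pi$ and $M'R'\asymp MR$. Also $\sum_x|p(x)-p'(x)|\le\Delta$. By Lemmas \ref{Hit}(1) and \ref{Meet}, the bound in Lemma \ref{Hybrid} is at most
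$$
\sum_x\pi'(x)(T+M'R')\,|p(x)-p'(x)|\,\frac{C}{\pi(x)}\le C\Delta(T+MR).\qedhere
$$
\end{proof}

\section{Step Three: The rotation}

We now assume the hypotheses of Theorem \ref{Main}. Then $\vf$ is continuous and has bounded variation. Replacing $(\alpha,p)$ by $(-\alpha,1-p)$ does not change the chain, so we may assume that $\int\vf\ge0$. The {\em walk in the environment $z$} is the walk on $\Z$ with $p(x)=p(z+x\alpha)$.

To take care of parity we work with $\beta:=2\alpha$. Throughout this section $q$ is the denominator of a continued fraction convergent of $\beta$, $Q:=2q$, and $B$ is an open arc of length $3/q$. Constants may depend on $\alpha$ and $p$, but never on $q$ or $B$. We use two classical facts (see \cite[Chapters V and VI]{H}).
\begin{enumerate}
\item[(A)] The arcs $B+i\beta$, $0\le i<q$, cover $\T$ with multiplicity at most five. So do the arcs $B-i\beta$. In particular, the oscillations of a function $f$ on these arcs add up to at most $5\Var f$.
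\item[(B)] The Denjoy--Koksma inequality: $\bigl|\sum_{i<q}f(\theta+i\beta)-q\int f\bigr|\le\Var f$.
\end{enumerate}

\subsection{Convergence to equilibrium}
We include a proof of the next lemma because we need it in a uniform form. It combines the uniqueness argument of \cite{CG} with the zero-two law of \cite{OS}; compare \cite{C1,C2}.

\begin{lem}\label{Mix}
There is a unique stationary measure $\nu$. For every open $U\subset\T$, $\liminf_{t\to\infty}\inf_\theta P^t(\theta,U)\ge\nu(U)$.
\end{lem}

\begin{proof}
The chain $P^2$ moves by $\beta$ with probability $p_+(\theta):=p(\theta)p(\theta+\alpha)$, and by $-\beta$ with probability $p_-(\theta):=(1-p(\theta))(1-p(\theta-\alpha))$. It stays in place with probability at least $\kappa$. So $P^2=\kappa I+(1-\kappa)S$ for a Markov operator $S$.

Expand the powers of $P^2$ by the binomial theorem. Consecutive binomial distributions are asymptotically equal in total variation, so $\sup_\theta\|P^{t+2}(\theta,\cdot)-P^t(\theta,\cdot)\|\to0$. Thus every weak limit of measures $P^{t_n}(\theta_n,\cdot)$ with $t_n\to\infty$ is stationary for $P^2$. It remains to show that $P^2$ has only one stationary measure.

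Let $\nu$ be one. Put $f:=\log(p_-/p_+)$, so that $\int f=-2\int\vf$, and let $f_n(\theta):=\sum_{i<n}f(\theta-i\beta)$. Define an operator on measures by $L\rho(A):=\int_{A+\beta}e^fd\rho$. Then $L^n\rho(A)=\int_{A+n\beta}e^{f_n}d\rho$.

Take $\rho:=p_+\nu$. Stationarity says that $\rho-L\rho$ is invariant under translation by $\beta$. Hence $\rho-L\rho=j\Leb$, where $j=\int(p_+-p_-)d\nu$. Iterating,
\begin{equation}\label{flux}
\rho-L^n\rho=j\sum_{k<n}L^k\Leb .
\end{equation}

If $\int\vf>0$, then $e^{f_n}\to0$ uniformly and exponentially. So $\rho=j\sum_kL^k\Leb$, and normalization determines $\nu$.

If $\int\vf=0$, then $L^k\Leb(\T)\ge1$ by Jensen's inequality, and \eqref{flux} forces $j\le0$. Exchanging $(\alpha,p)$ with $(-\alpha,1-p)$ gives $j\ge0$. So $\rho=L\rho$. Let $z$ be the center of $B$. By (A),
$$
1\asymp\sum_{i<q}\rho(B-i\beta)=\sum_{i<q}\int_Be^{f_i}d\rho\asymp\nu(B)\sum_{i<q}e^{f_i(z)} .
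$$
Thus any two stationary measures give comparable mass to all arcs of length $3/q$, uniformly in $q$, and so they are equivalent. Distinct ergodic stationary measures are mutually singular. Therefore there is only one.
\end{proof}

\subsection{One time window}

\begin{lem}\label{Window}
There is $c_0>0$ such that for every large $q$ there is an integer $T\ge q^2$ with the following properties.
\begin{enumerate}
\item Take two independent walks in the same environment, started at even sites of $[0,Q)$. With probability at least $c_0$ they meet at two times in $[0,T]$ which are at least $c_0T$ apart.
\item For every $\e>0$ there is a non-atomic measure $\Lambda$ on $B$, whose mass is at most a constant $C(\e)$, with the following property. If $z,z'\in B$, then the walks in the environments $z$ and $z'$, started at the same site of $[0,Q)$, can be coupled so that
$$
\E\,\#\{t\le T:X_t\ne X'_t\}\le\bigl(\e+\Lambda([z,z'])\bigr)T .
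$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $|d\vf|$ be the total variation measure of $\vf$. It has no atoms, because $\vf$ is continuous. For $A\subset B$ put $\Lambda_N(A):=\sum_{|x|\le N}|d\vf|(A+x\alpha)$. Applying (A) separately to even and odd $x$, we get
\begin{equation}\label{Lambda}
\sum_{|x|\le N}|\vf(z+x\alpha)-\vf(z'+x\alpha)|\le\Lambda_N([z,z']),\qquad\Lambda_N(B)\le C(1+N/q).
\end{equation}

\step{Case 1: $\int\vf=0$.} Let $c_z$ denote the conductances in the environment $z$, and put
$$
T_*:=\Bigl(\sum_{0\le x<Q}c_0(x)\Bigr)\Bigl(\sum_{0\le x<Q}\frac1{c_0(x)}\Bigr)\ge Q^2,
$$
where in this formula $c_0(x)$ refers to the environment $z=0$. By (B), $c_z(x+Q)\asymp c_z(x)$. By (A), every environment is a shift, by fewer than $Q$ sites, of an environment $z$ with $|z|<3/q$. For such $z$, \eqref{Lambda} gives $c_z(x)/c_z(0)\asymp c_0(x)/c_0(0)$ on $[0,Q)$. It follows that in {\em every} environment
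\begin{equation}\label{scale}
\Bigl(\sum_{x\in I}c(x)\Bigr)\Bigl(\sum_{x\in I'}\frac1{c(x)}\Bigr)\asymp T_*
\end{equation}
whenever $I,I'$ have length at least $Q$ and lie in a common interval of length $KQ$. The constants here depend on $K$. This has three consequences, valid for every starting site $x$.
\begin{enumerate}
\item[(i)] The expected exit time from an interval of length $6Q$ is at most $CT_*$, by Lemma \ref{Hit}(1).
\item[(ii)] The walk reaches $x+5Q$ before $x-Q$ with probability at least $c$, and the same holds in the opposite direction. Indeed, these probabilities are ratios of sums of $1/c(y)$, and $c(y+Q)\asymp c(y)$.
\item[(iii)] For $K\ge2$, the walk moves a distance $KQ$ by time $t$ with probability at most $Ct/(KT_*)$, where $C$ does not depend on $K$. To see this, apply Lemma \ref{Hit}(2), and use \eqref{scale} for each of the $K-1$ pairs of consecutive intervals of length $Q$.
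\end{enumerate}

Consider two independent walks at even distance at most $4Q$. By (ii), with probability at least $c^2$ the left one gains $5Q$ before losing $Q$, and the right one loses $5Q$ before gaining $Q$. On this event they exchange order, so by parity they meet. By (i) and Markov's inequality, there are $C_1,c_1>0$ such that they meet within time $C_1T_*$ with probability at least $c_1$.

By (iii), there is $c_2\in(0,1/2)$ such that after a meeting both walks stay within $2Q$ of the meeting point for $\lceil c_2T_*\rceil$ steps with probability at least $1/2$. They then meet again within time $C_1T_*$ with probability at least $c_1$. This proves (1), with $T:=\lceil(2C_1+1)T_*\rceil$.

For (2), use (iii) to choose $K=K(\e)$ so that a walk started in $[0,Q)$ reaches $\pm KQ$ by time $T$ with probability less than $\e/2$. Up to that moment it coincides with the reflected walk on $[-KQ,KQ]$. By \eqref{scale}, this reflected walk has $MR\le C(K)T$. Corollary \ref{Perturb} and \eqref{Lambda} give (2) with $\Lambda:=C'(K)\Lambda_{KQ}$. We take $C'(K)\ge1$, so that (2) is trivial when the hypothesis $\Delta\le1$ fails.

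\step{Case 2: $\int\vf>0$.} The Birkhoff averages of $\vf$ converge uniformly. So in every environment the recursion $p(x)e(x)=1+(1-p(x))e(x-1)$ has a solution with $1\le e(x)\le C$, given by a uniformly convergent series. Define $h$ by $h(x+1)-h(x)=e(x)$. Then $h(X_t)-t$ is a martingale with bounded increments, and its conditional variances are bounded below. By Azuma's inequality, the expected total number of visits to any site is at most $C$.

Take two independent walks at even distance $\ell>0$, with meeting time $\tau$. Until time $\tau$, the difference of their $h$-values is a non-negative martingale. Stop it when it exceeds $\sqrt t$. This happens with probability at most $C\ell/\sqrt t$. The second moment of the stopped martingale is at most $C\ell\sqrt t$ if $\ell\le\sqrt t$, and so its expected running time is at most $C\ell\sqrt t$. Hence
\begin{equation}\label{ballistic}
\Prob(\tau>t)\le C\ell/\sqrt t .
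\end{equation}

Let $t_1:=Aq^2$, where $A$ is a large integer. By \eqref{ballistic}, the two walks in (1) meet by time $t_1$ with probability at least $3/4$. At time $2t_1$ their expected distance is at most $C\sqrt{t_1}$. So if the integer $A'$ is large, they meet in $[2t_1,(2+A')t_1]$ with probability at least $3/4$. This proves (1), with $T:=(2+A')t_1$.

By \eqref{ballistic}, $m_T\le C\sqrt T$. So Lemma \ref{Hybrid} gives (2) with $\Lambda:=CT^{-1/2}\Lambda_{T+Q}$. The mass of this measure is bounded, by \eqref{Lambda} and because $T\asymp q^2$.
\end{proof}

\subsection*{Proof of Theorem \ref{Main}}
Uniqueness is part of Lemma \ref{Mix}. By Corollary \ref{CorBern}, it is enough to verify the partial coupling property.

Given $m$ and $\delta$, choose $q$ so large that $3/q\le\delta$ and $c_0q^2\ge10m$. Apply Lemma \ref{Window} with $\e:=c_0^2/20$. Since $\Lambda$ has no atoms, $B$ is covered by $L$ open subarcs of $\Lambda$-measure at most $\e$, where $L$ does not depend on $q$. By (A), one of these arcs, say $J$, has the property that
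$$
U:=\bigcup_{0\le i<q}(J+i\beta)\quad\text{satisfies}\quad\nu(U)\ge1/L .
$$
By Lemma \ref{Mix} there is $N\ge1$ such that $P^t(\theta,U)\ge1/(2L)$ for all $\theta$ and all $t\ge NT$.

\step{Claim.} If $\theta,\theta'\in U$, then $\bP^T_\theta$ and $\bP^T_{\theta'}$ have a coupling in which the end points $\theta_T,\theta'_T$ are {\em independent}, and the expected number of close times is at least $c_0^2T/2$.

\step{Proof.} Write $\theta=z+j\alpha$ and $\theta'=z'+j'\alpha$, where $z,z'\in J$ and $j,j'\in[0,Q)$ are even. Let $\widetilde X$ and $X'$ be walks started at $j'$ in the environments $z$ and $z'$, coupled as in Lemma \ref{Window}(2). The expected number of times at which they differ is at most $2\e T$. Let $X$ be a walk started at $j$ in the environment $z$, independent of $(\widetilde X,X')$.

Let $\sigma_1,\sigma_2$ be the first and last times in $[0,T]$ at which $X=\widetilde X$. Define $X^*$ to equal $\widetilde X$ on $[\sigma_1,\sigma_2]$, and to equal $X$ elsewhere. If the two walks do not meet, put $X^*:=X$.

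The walks $X$ and $\widetilde X$ are independent and use the same environment. Exchanging their pieces on $[\sigma_1,\sigma_2]$ is therefore an involution which preserves their joint law, as in the argument of Karlin and McGregor \cite{KM}. So $X^*$ has the same law as $X$. Moreover $X^*_T=X_T$, which is independent of $X'_T$.

Put $\theta_t:=z+X^*_t\alpha$ and $\theta'_t:=z'+X'_t\alpha$. These points are $\delta$-close whenever $X^*_t=X'_t$. By Lemma \ref{Window}(1), the expected number of close times is at least $c_0(c_0T-m)-4\e T\ge c_0^2T/2$. This proves the claim.

\medskip
Now start two walks at arbitrary points, and run them for $2N$ windows of length $T$. In a window where both start in $U$, use the coupling of the claim. In the other windows, run them independently. In both cases the end points of the window are conditionally independent, so the chains $(\theta_{kT})_k$ and $(\theta'_{kT})_k$ are independent.

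Consequently, each of the last $N$ windows starts in $U\times U$ with probability at least $1/(4L^2)$. The partial coupling property follows, with $\gamma=c_0^2/(16L^2)$. This number does not depend on $m$ or $\delta$. \hfill$\Box$

\section{Walks which are $K$ but not Bernoulli}\label{CounterSection}

We prove Theorem \ref{Counter}. The walk moves through a hierarchy of rooms separated by potential barriers. The room it occupies at level $k+1$ determines how fast it changes rooms at level $k$. Separating names by running the same patterns at very different speeds is an idea of Feldman \cite{Fe}, and hierarchical $K$-automorphisms which are not Bernoulli go back to Ornstein \cite{O1}. For $d=2$ we use alternating Liouville frequencies, as in the work of Yoccoz and Fayad (see \cite{Fa}).

\subsection{The construction}
Let $\e_k:=10^{-4}2^{-k}$ for $k\ge1$, and fix even integers $N_k\ge16/\e_k$. Cut $\T$ into $N_k$ equal arcs, numbered $1,\dots,N_k$, and let $\Gamma_k$ be the set of their end points. Choose a smooth function $b_k:\T\to[0,1]$ which equals $1$ within distance $\e_k/(4N_k)$ of $\Gamma_k$, and vanishes at distance at least $\e_k/(2N_k)$ from $\Gamma_k$.

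We define heights $0=H_{k,1}<\dots<H_{k,N_{k+1}}$ by induction on $k$. Put
$$
B_k:=\sum_{m<k}H_{m,N_{m+1}},\qquad A_{k,j}:=\bigl(24N_k\e_k^{-2}e^{2(B_k+H_{k,j})}\bigr)^2,
$$
and take $H_{k,j+1}$ so large that
\begin{equation}\label{heights}
\e_k^3\,e^{H_{k,j+1}-B_k}\ge100N_k^2A_{k,j}.
\end{equation}
Choose a smooth function $h_k:\T\to[0,H_{k,N_{k+1}}]$ which equals $H_{k,j}$ at all points of the $j$-th arc of level $k+1$ whose distance from $\Gamma_{k+1}$ is at least $\e_{k+1}/(2N_{k+1})$. None of these choices involves $\alpha$.

Let $d\in\{1,2\}$, and let $i(k)\in\{1,\dots,d\}$ be congruent to $k$ mod $d$. We shall choose integers $q_k$ with $q_k\mid q_{k+1}$ and $q_{k+1}/q_k\to\infty$. Define
$$
\alpha_i:=\sum_{i(k)=i}\frac1{q_k},\qquad\psi_k(\theta):=q_k\theta_{i(k)}\bmod1 ,
$$
where the subscripts of $\alpha$ and $\theta$ denote coordinates. The multiples of $2\alpha$ are dense. Indeed, suppose $n\cdot\alpha\in\Z$ with $n\in\Z^d$. Then $q_k\sum_{m>k}n_{i(m)}/q_m$ is an integer which tends to zero. So it vanishes for all large $k$, and this forces $n=0$.

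We have $\psi_k(\theta+x\alpha)=\psi_k(\theta)+x\beta_k$, where $q_k/q_{k+d}\le\beta_k\le2q_k/q_{k+d}$. Put
$$
Q_k:=1/\beta_k,\qquad T_{k,j}:=\lceil A_{k,j}Q_k^2\rceil,\qquad L_k:=\lceil T_{k,N_{k+1}}/\e_k\rceil .
$$
If each $q_m$ is large enough in terms of the previous ones, then
\begin{equation}\label{growth}
Q_k\ge100N_k/\e_k,\qquad2L_k\beta_m<\e_m/(2N_m)\quad\text{for all }m>k .
\end{equation}
In particular the sequences $Q_k$ and $L_k$ increase. Finally, define
$$
v_k:=b_k(\psi_k)\,h_k(\psi_{k+1}),\qquad\vf_k(\theta):=v_k(\theta-\alpha)-v_k(\theta),\qquad\vf:=\sum_k\vf_k,
$$
and $p:=1/(1+e^{-\vf})$.

\step{Regularity.} We have $\|\vf_k\|_{C^r}\le C_{k,r}\beta_kq_{k+1}^r$, where $C_{k,r}$ does not depend on the integers $q_m$.

If $d=2$, take $q_{k+2}$ so large that $\|\vf_k\|_{C^k}\le2^{-k}$. Then $p\in C^\infty$.

If $d=1$, then $\|\vf_k\|_\infty\le C_kq_k/q_{k+1}$ and $\|\vf'_k\|_\infty\le C_kq_k$. So when $|\theta-\theta'|=\delta$,
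$$
|\vf_k(\theta)-\vf_k(\theta')|\le C_kq_k\min\{\delta,2/q_{k+1}\}.
$$
Since $\omega$ is non-decreasing and $\omega(\delta)/\delta\to\infty$, we can take $q_{k+1}$ so large that the right hand side is at most $2^{-k}\omega(\delta)$ for all $\delta$, and $\|\vf_k\|_\infty\le2^{-k}$. Then $p$ is continuous and has modulus $\omega$.

\subsection{The $K$ property}
Let $V:=\sum_kv_k\ge0$. Each $\psi_k$ is uniformly distributed, so $\Leb\{v_k\ne0\}\le\e_k$. Thus $V$ is finite almost everywhere, and $\Leb\{V\ne0\}\le10^{-4}$. The walk in the environment $\theta$ has conductances $e^{-V(\theta+x\alpha)}$. It follows that the probability measure
$$
d\nu:=Z^{-1}\bigl(e^{-V(\theta)}+e^{-V(\theta-\alpha)}\bigr)d\theta
$$
is reversible, where $Z$ is the normalizing constant. Its density is positive almost everywhere. It is at most $2$, and it is at least $1/2$ on $\{V=0\}$.

The operator $P$ is self-adjoint on $L^2(\nu)$. If $P^2f=f$, then the Dirichlet form of $P^2$ vanishes at $f$. So $f(\theta+2\alpha)=f(\theta)$ almost everywhere, and $f$ is constant. By the spectral theorem, $P^nf\to\int f\,d\nu$ in $L^2(\nu)$ for every $f$.

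Let $F$ be a bounded function of $\theta_0,\dots,\theta_m$, and let $f:=\E(F|\theta_0)$. Then $\E(F|\theta_t,\,t\le-n)=P^nf(\theta_{-n})\to\E F$ in $L^2$. So the remote past is trivial, and the stationary process is a $K$-automorphism.

\subsection{Changing rooms}
The {\em type} $\chi_k(\theta)$ is the number of the arc of level $k$ which contains $\psi_k(\theta)$. We call $\theta$ {\em $k$-good} if $\operatorname{dist}(\psi_m(\theta),\Gamma_m)\ge\e_m/N_m$ for all $m\ge k$. The remaining points have $\nu$-measure at most $8\e_k$.

\begin{lem}\label{Rooms}
Suppose the walk starts at a $k$-good point $\theta$ with $\chi_{k+1}(\theta)=j$. Each of the following events has probability at least $1-\e_k$.
\begin{enumerate}
\item On the time interval $[0,T_{k,j})$, the type $\chi_k(\theta_t)$ takes no value more than $\e_kT_{k,j}$ times.
\item If $j>1$: the type $\chi_k(\theta_t)$ is constant on $[0,T_{k,j-1})$.
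\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $k$ from $\e_k,N_k,Q_k,B_k$, and write $H:=H_{k,j}$. By \eqref{growth}, for $|x|\le2L_k$ we have
$$
V(\theta+x\alpha)=\sum_{m<k}v_m(\theta+x\alpha)+Hb_k(\psi_k(\theta)+x\beta_k).
$$
The first sum lies in $[0,B]$. So $e^{-B-H}\le c(x)\le1$ at all the sites which occur below.

(1) Let $T:=T_{k,j}$, and cut $\Z$ into blocks of $\lceil Q\rceil$ sites. For each $m\le k$, the phase $\psi_m$ moves at constant speed and makes at least one full turn in a block. So $b_m(\psi_m)\ne0$ at a fraction at most $4\e_m$ of the sites of the block. Hence $c(x)=1$ at half of these sites at least, and the block has $\mu$-mass at least $Q/2$. A given type $i$ occurs at no more than $2Q/N$ sites of the block, and $\mu\le2$. So type $i$ carries a fraction at most $8/N\le\e/2$ of the mass of the block.

Let $g$ be the indicator of type $i$ minus its $\mu$-average over the block. Define $u$ by
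$$
c(x)\bigl(u(x+1)-u(x)\bigr)=\sum\mu(y)g(y),
$$
where the sum is over the sites $y\le x$ in the block of $x$. Then $(P-I)u=g$, and the increments of $u$ are at most $4Qe^{B+H}$ in absolute value. The harmonic function with increments $1/c(x)\in[1,e^{B+H}]$ shows that $\E|X_T-X_0|\le e^{B+H}\sqrt T$. The sum $\sum_{t<T}g(X_t)$ differs from $u(X_T)-u(X_0)$ by a martingale, and therefore
$$
\E\Bigl|\sum_{t<T}g(X_t)\Bigr|\le12Qe^{2(B+H)}\sqrt T\le\frac{\e^2T}{2N}.
$$
Markov's inequality and a union bound over the $N$ types give (1).

(2) To change its type by moving to the right, the walk must first pass at least $\e Q/(5N)$ sites where $b_k=0$, and so $\mu\ge e^{-B}$. It must then cross at least $\e Q/(5N)$ edges where $b_k=1$, and so $c\le e^{-H}$. The same is true to the left. By Lemma \ref{Hit}(2), the probability of a change of type by time $T_{k,j-1}$ is at most
$$
\frac{50N^2e^{B-H}\,T_{k,j-1}}{\e^2Q^2}\le\frac{100N^2e^{B-H}A_{k,j-1}}{\e^2}.
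$$
This is at most $\e$, by \eqref{heights}.
\end{proof}

\subsection*{Proof of Theorem \ref{Counter}}
It remains to show that the stationary process is not Bernoulli. Let $\mathcal G_k$ be the set of paths for which $\theta_0$ is $k$-good and the events of Lemma \ref{Rooms} occur. Its complement has measure at most $10\e_k$.

Fix $K$, and put $L:=L_K$. For a path $\underline\theta$, let $n_k(\underline\theta)$ be the number of times $0\le t<L$ at which the path shifted by $t$ is not in $\mathcal G_k$. For two paths $\underline\theta,\underline\theta'$, let $a_k$ be the number of times $0\le t<L$ with $\chi_k(\theta_t)=\chi_k(\theta'_t)$.

\step{Step 1.} For every $k\le K$ and every pair of paths,
$$
a_k\le a_{k+1}+n_k(\underline\theta)+n_k(\underline\theta')+2\e_kL .
$$

\step{Proof.} Scan $[0,L)$ from left to right. Suppose that at the current time $t$ both shifted paths are in $\mathcal G_k$, and that their types at level $k+1$ are $j<j'$, in some order. During the next $T_{k,j}\le T_{k,j'-1}$ steps, one path has a constant type at level $k$. The other takes this value at most $\e_kT_{k,j}$ times. In this case we jump ahead by $T_{k,j}$.

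In every other case we advance by one step. Such a time is counted by $a_{k+1}$, $n_k(\underline\theta)$ or $n_k(\underline\theta')$. The complete jumps contribute at most $\e_kL$ agreements. A final incomplete jump contributes at most $T_{k,N_{k+1}}\le\e_kL$.

\step{Step 2.} There are sets $\Omega_+,\Omega_-$ of measure at least $1/5$ such that $a_1\le L/4$ whenever $\underline\theta\in\Omega_+$ and $\underline\theta'\in\Omega_-$.

\step{Proof.} Let $\Omega_+$ be the set of paths such that $\theta_0$ is $(K+1)$-good, $\chi_{K+1}(\theta_0)>N_{K+1}/2$, and $\sum_{k\le K}n_k\le L/10$. Define $\Omega_-$ in the same way, with $\chi_{K+1}(\theta_0)\le N_{K+1}/2$. Since $\E\sum_kn_k\le10^{-3}L$, each set has measure at least
$$
\tfrac12\bigl(\tfrac12-10^{-4}\bigr)-8\e_{K+1}-10^{-2}>\tfrac15 .
$$
By \eqref{growth}, $\chi_{K+1}$ is constant on $[0,L)$ along these paths, so $a_{K+1}=0$. Summing Step 1 over $k$ gives $a_1\le L/5+2\cdot10^{-4}L\le L/4$.

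\step{Step 3.} Step 2 contradicts the concentration of measure in Bernoulli processes (compare \cite{MS}). Here is a direct argument.

Suppose the process is isomorphic to a shift of independent random variables. Then $\chi_1(\theta_0)$ agrees, outside a set of measure $10^{-3}$, with a function $\chi'$ of the coordinates in some finite window $[-w,w]$. Remove from $\Omega_\pm$ the points whose $\chi_1$-name and $\chi'$-name of length $L$ differ in more than $L/10$ places. The remaining sets $\Omega'_\pm$ have measure at least $1/6$. Any $\chi'$-name from $\Omega'_+$ differs from any $\chi'$-name from $\Omega'_-$ in at least $L/2$ places.

Let $F$ be the Hamming distance from the $\chi'$-name of a point to the set of $\chi'$-names of $\Omega'_+$. Then $F=0$ on $\Omega'_+$ and $F\ge L/2$ on $\Omega'_-$, so the variance of $F$ is at least $cL^2$. But $F$ depends on $L+2w$ independent coordinates, and changing one of them changes $F$ by at most $2w+1$. By the Efron--Stein inequality, the variance of $F$ is $O(L)$. Letting $K\to\infty$ gives a contradiction. \hfill$\Box$

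\section{Concluding remarks}

\subsection{Other circle maps}
A minimal homeomorphism $f$ of the circle is conjugate to an irrational rotation, and a conjugacy preserves continuity and bounded variation. So Theorem \ref{Main} also holds for the walk which applies $f$ with probability $p(\theta)$ and $f^{-1}$ otherwise. By Denjoy's theorem, this includes all orientation preserving $C^2$ diffeomorphisms with irrational rotation number.

\subsection{The sequence of steps}
Factors of Bernoulli automorphisms are Bernoulli \cite{O2}. So under the assumptions of Theorem \ref{Main}, the stationary sequence of $\pm1$ steps of the walk on $\Z$ is isomorphic to an independent process. This holds even when the walk itself is as irregular as in \cite{DFS}.

\subsection{What remains open}
The frequencies in Theorem \ref{Counter} are Liouville, and we have not determined which frequencies admit such examples. We also do not know whether Theorem \ref{Main} holds for walks with longer jumps. The meeting estimate of Lemma \ref{Meet} and the proof of Lemma \ref{Window} both use the fact that nearest neighbor walks cannot cross without meeting.

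\end{document}
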